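\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gin}{Gin}
\DeclareMathOperator{\GL}{GL}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title[Generic initial ideals, corners and reduction number]
{Generic initial ideals, cohomological corners\\ and reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~V.~Trung proved that the reduction number, the partial regularities and the
partial $a^*$-invariants survive the passage to the reverse lexicographic generic
initial ideal. We give short self-contained proofs in all characteristics. The
reduction number is handled by one determinant, without Borel-fixed ideals or flat
families, and the cohomological invariants by one exact sequence.
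\end{abstract}
\maketitle

\section*{Introduction}

Let $I$ be a proper homogeneous ideal of $S=k[x_1,\ldots,x_n]$, where $k$ is a field,
and put $\mathfrak M=(x_1,\ldots,x_n)$. If $M$ is a finitely generated graded
$S$-module, we write $H^i(M)$ for its local cohomology with support in $\mathfrak M$,
and $a_i(M)$ for the top degree of $H^i(M)$, or $-\infty$ if this module is zero. The
partial regularities and partial $a^*$-invariants of $M$ are
\[
\reg_t(M)=\max\{a_i(M)+i\mid i\le t\},\qquad a^*_t(M)=\max\{a_i(M)\mid i\le t\}.
\]

Unless stated otherwise, $\In(I)$ is the initial ideal for the reverse lexicographic
order. We need only one feature of this order, which is immediate from its definition.
\begin{itemize}
\item[(R)] For each $c$, a monomial in $x_1,\ldots,x_c$ is larger than every monomial
of the same degree in the ideal $(x_{c+1},\ldots,x_n)$.
\end{itemize}
If $k$ is infinite, $\In(gI)$ is constant for $g$ in a non-empty Zariski open set
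$U\subseteq\GL(n,k)$ [E, Theorem 15.18]. This constant value is the generic initial
ideal $\gin(I)$. Bayer and Stillman [BS] discovered that $I$ and $\gin(I)$ have equal
regularity. Trung [T1] extended their result by two invariance theorems, and our
purpose is to simplify the proofs of both. The first is [T1, Corollary 1.4].
\medskip

\noindent{\bf Corollary 1.4.} {\em Let $k$ be infinite. For all $t\ge0$,\par
{\rm (i)} $\reg_t(I)=\reg_t(\gin(I))$ and $\reg_t(S/I)=\reg_t(S/\gin(I))$,\par
{\rm (ii)} $a^*_t(I)=a^*_t(\gin(I))$ and $a^*_t(S/I)=a^*_t(S/\gin(I))$.}
\medskip

As in [T1], this is deduced from a statement for $\In(I)$ over any field
(Theorem 1.3). Trung's argument quotes formulas for $\reg_t$ and $a^*_t$ in terms of
filter-regular sequences, and the lemma of Bayer and Stillman on colon ideals. Bayer,
Charalambous and Popescu [BCP] had obtained (i), together with the invariance of
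extremal Betti numbers, by an induction on Gr\"obner bases. A treatment by Koszul
homology is due to Aramova and Herzog [AH]; see also [HH, Section 4.3]. We borrow the
idea of a corner from [BCP], and we measure annihilators by Hilbert functions as in
[HH]. The exact sequence we use is the classical one for a hyperplane section. The
shortcut is to look at a single corner of the direct sum $S/I\oplus S/\In(I)$. There
the sequence collapses to an isomorphism, so neither invariant has to be computed or
estimated.

The second theorem concerns the reduction number. Let $k$ be infinite and
$d=\dim S/I$. The minimal homogeneous reductions of the maximal graded ideal of $S/I$
are the reductions generated by $d$ linear forms [NR]. So the reduction number $r(S/I)$
is the least $r\ge0$ such that
\[
I_{r+1}+Q_{r+1}=S_{r+1}
\]
for some ideal $Q$ of $S$ generated by $d$ linearly independent linear forms. The first
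equality below is [T1, Theorem 4.3]; the second is contained in [HT, Theorem 1.2].
\medskip

\noindent{\bf Theorem 2.2.} {\em Let $k$ be infinite and $c=n-\dim S/I$. Then
\[
r(S/I)=r(S/\gin(I))=\min\{r\ge0\mid (x_1,\ldots,x_c)^{r+1}\subseteq\gin(I)\}.
\]}

The substantial part is $r(S/I)\le r(S/\gin(I))$, which [T1] quotes from Bresinsky and
Hoa [BH]. We know of three earlier routes to it. The first rests on the theorem that
$\gin(I)$ is Borel-fixed and on the structure of Borel-fixed ideals [BH], [HT]. The
other two establish Vasconcelos' conjecture that the inequality holds for every initial
ideal. Conca [C] compares two generic initial ideals through their supports in exterior
powers. Trung [T2] uses a weight function, a flat family over $k[t]_{(t)}$ and a
transcendental extension of $k$. We replace these arguments by reading off one
coefficient of a determinant (Lemma 2.1). Rescaling the variables is also the
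mechanism of [T2, Theorem 3.3], and isolating a leading term by its multidegree is the
idea of [C, Lemma 1.5]. Applied directly to the spanning condition which defines
$r(S/I)$, these two ideas need none of the surrounding constructions.

Section 1 treats local cohomology and Section 2 the reduction number. They can be read
independently. Besides the facts recalled above, we assume only textbook properties of
Hilbert functions and local cohomology, for which see [E].

\section{Corners and cohomological invariants}

Let $M$ be a finitely generated graded $S$-module. A linear form $z$ is
{\it filter-regular} on $M$ if $0:_Mz$ has finite length. Equivalently, $z$ lies in no
associated prime of $M$ other than $\mathfrak M$. A sequence of linear forms is
filter-regular on $M$ if each of them is filter-regular on $M$ modulo the preceding ones.

We call a pair of integers $(i,j)$ with $i\ge0$ a {\it corner} of $M$ if
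\[
H^p(M)_q=0\quad\text{whenever } p\le i,\ \ p+q\ge i+j,\ \ (p,q)\ne(i,j).
\]
The space $H^i(M)_j$ itself may or may not vanish.

\begin{Lemma}
Let $(i,j)$ be a corner of $M$ and let $z$ be filter-regular on $M$.\par
{\rm (i)} If $i=0$, then $H^0(M)_j=(0:_Mz)_j$.\par
{\rm (ii)} If $i>0$, then $(i-1,j+1)$ is a corner of $M/zM$, and
\[
H^i(M)_j\cong H^{i-1}(M/zM)_{j+1}.
\]
\end{Lemma}

\begin{proof}
The module $K=0:_Mz$ has finite length, so it lies in $H^0(M)$. If $i=0$, then
$zH^0(M)_j\subseteq H^0(M)_{j+1}=0$, which gives (i).

Since $M$ and $M/K$ have the same local cohomology in positive indices, the sequence
$0\to(M/K)(-1)\xrightarrow{z}M\to M/zM\to0$ induces, for $p\ge0$, exact sequences
\[
H^p(M)_q\To H^p(M/zM)_q\To H^{p+1}(M)_{q-1}\To H^{p+1}(M)_q.
\]
Let $p\le i-1$ and $p+q\ge i+j$. As $(i,j)$ is a corner, the outer terms vanish and the
middle map is an isomorphism. For the same reason its target is zero unless
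$(p,q)=(i-1,j+1)$. This is (ii).
\end{proof}

The next fact is part of [BS, Lemma (2.2)]. We include its proof.

\begin{Lemma}
Let $P=(x_{c+1},\ldots,x_n)$ with $0\le c\le n$. Then $S/(I+P)$ and $S/(\In(I)+P)$ have
the same Hilbert function.
\end{Lemma}

\begin{proof}
Take a basis of $I_m$ with distinct initial monomials. These monomials form a basis of
$\In(I)_m$. By (R), a basis element whose initial monomial is in $P$ lies in $P$. The
others keep their initial monomials modulo $P$, and so stay independent. Hence the
images of $I_m$ and $\In(I)_m$ in $(S/P)_m$ have equal dimension.
\end{proof}

\begin{Theorem}
Let $k$ be any field, and suppose that $x_n,\ldots,x_1$ is filter-regular on $S/I$. For
all $t\ge0$,\par
{\rm (i)} $\reg_t(I)=\reg_t(\In(I))$ and $\reg_t(S/I)=\reg_t(S/\In(I))$,\par
{\rm (ii)} $a^*_t(I)=a^*_t(\In(I))$ and $a^*_t(S/I)=a^*_t(S/\In(I))$.
\end{Theorem}

\begin{proof}
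We may assume $I\ne0$. Then $M=S/I$ and $N=S/\In(I)$ have no local cohomology in
indices $\ge n$. Let $M^{(i)}$ be $M$ modulo the last $i$ variables, and for $i<n$ let
$K^{(i)}$ be the kernel of $x_{n-i}$ on $M^{(i)}$. Define $N^{(i)}$ and $L^{(i)}$ from
$N$ in the same way. By Lemma 1.2, the exact sequence
\[
0\To K^{(i)}_j\To M^{(i)}_j\xrightarrow{\,x_{n-i}\,}M^{(i)}_{j+1}\To M^{(i+1)}_{j+1}\To0
\]
and its analogue for $N$ show that $K^{(i)}$ and $L^{(i)}$ have the same Hilbert
function. In particular, $x_n,\ldots,x_1$ is filter-regular on $N$. If $(i,j)$ is a
corner of $M$ with $i<n$, then $i$ applications of Lemma 1.1(ii) and one of
Lemma 1.1(i) give
\begin{equation}\label{corner}
H^i(M)_j\cong K^{(i)}_{i+j},
\end{equation}
and similarly for $N$. Therefore $\dim_kH^i(M)_j=\dim_kH^i(N)_j$ at every corner of
$M\oplus N$.

Put $\varepsilon=1$ for (i) and $\varepsilon=0$ for (ii). Let $E$ be the set of pairs
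$(i,j)$ with $i\le t$ and $H^i(M\oplus N)_j\ne0$. If $E$ is empty, the invariants of
$M$ and $N$ are $-\infty$. Otherwise choose $(i,j)\in E$ with $j+\varepsilon i$ maximal
and, subject to this, with $i$ minimal. If $(p,q)\in E$ satisfies $p\le i$ and
$p+q\ge i+j$, then
\[
q+\varepsilon p=(p+q)-(1-\varepsilon)p\ \ge\ (i+j)-(1-\varepsilon)i=j+\varepsilon i,
\]
so $(p,q)=(i,j)$ by our choice. Thus $(i,j)$ is a corner of $M\oplus N$, and both
$H^i(M)_j$ and $H^i(N)_j$ are non-zero. So the invariant in question equals
$j+\varepsilon i$ for both $M$ and $N$.

It remains to pass to the ideals. Since $H^i(S)=0$ for $i\ne n$ and $H^n(S/I)=0$, the
sequences $0\to H^{i-1}(S/I)\to H^i(I)\to H^i(S)\to0$ are exact. Hence
\[
\reg_t(I)=\max\{\reg_{t-1}(S/I)+1,\reg_t(S)\},\quad
a^*_t(I)=\max\{a^*_{t-1}(S/I),a^*_t(S)\},
\]
where $\reg_{-1}=a^*_{-1}=-\infty$. The same formulas hold for $\In(I)$.
\end{proof}

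\begin{Corollary}
Let $k$ be infinite. For all $t\ge0$,\par
{\rm (i)} $\reg_t(I)=\reg_t(\gin(I))$ and $\reg_t(S/I)=\reg_t(S/\gin(I))$,\par
{\rm (ii)} $a^*_t(I)=a^*_t(\gin(I))$ and $a^*_t(S/I)=a^*_t(S/\gin(I))$.
\end{Corollary}

\begin{proof}
The tuples $(g^{-1}x_n,\ldots,g^{-1}x_1)$ with $g\in U$ form a non-empty open subset of
$(S_1)^n$, which contains the non-vanishing set of some polynomial $F\ne0$. Choose
$z_1,\ldots,z_n\in S_1$ in turn, so that $F$ stays non-zero after each substitution and
$z_{i+1}$ avoids the associated primes $\ne\mathfrak M$ of $S/(I,z_1,\ldots,z_i)$. This
is possible because $k$ is infinite and each of these finitely many primes meets $S_1$
in a proper subspace. We obtain $g\in U$ such that $x_n,\ldots,x_1$ is filter-regular
on $S/gI$. Now apply Theorem 1.3 to $gI$.
\end{proof}

\noindent{\em Remark.} Although they were not needed above, the explicit formulas of
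[T1] also follow from \eqref{corner}. Let $t<n$, and make the same extremal choice
among the pairs with $i\le t$ for which at least one side of \eqref{corner} is
non-zero. The chosen pair is a corner of $M$, so both sides are non-zero. Hence
$\reg_t(M)$ and $a^*_t(M)$ are the largest values of $e$ and of $e-i$, respectively,
with $K^{(i)}_e\ne0$ and $i\le t$.

In characteristic zero, $J=\gin(I)$ is strongly stable [E, Theorems 15.20 and 15.23]:
a monomial of $J$ stays in $J$ when a factor $x_s$ is replaced by $x_h$ with $h<s$. For
$M=S/J$ and $s=n-i$, a basis of $K^{(i)}$ consists of the monomials $v\notin J$ in
$x_1,\ldots,x_s$ with $vx_s\in J$. As in [T1, Lemma 2.3], $vx_s$ is then a minimal
generator of $J$, since $vx_s/x_h\in J$ with $h<s$ would force $v\in J$. Conversely,
every minimal generator with last variable $x_s$ arises in this way. So
\[
\reg_t(S/J)=\max_w\,(\deg w-1),\qquad a^*_t(S/J)=\max_w\,(\deg w+m(w)-n-1),
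\]
where $w$ runs over the minimal generators of $J$ whose last variable has index
$m(w)\ge n-t$. This is [T1, Corollary 2.5], written for $S/J$. The final $-1$ is
missing in the arXiv version of [T1]; the ideal $(x_1)\subset k[x_1]$ shows that it is
needed.

\section{Determinants and reduction number}

In this section $k$ is infinite. The key observation is that a spanning property of the
initial ideal is inherited by the ideal itself once the variables are rescaled.

\begin{Lemma}
Let $\In(I)$ be taken with respect to any term order, and let $W\subseteq S_m$ be a
subspace with $\In(I)_m+W=S_m$. Then $(gI)_m+W=S_m$ for some diagonal $g\in\GL(n,k)$.
\end{Lemma}

\begin{proof}
Choose $f_1,\ldots,f_s\in I_m$ whose initial terms are monomials
$x^{A_1},\ldots,x^{A_s}$ forming a basis of $S_m/W$. Let $\det$ be the determinant on
$S_m/W$ with respect to this basis. Write $f_i=\sum_B\gamma_{i,B}x^B$, and for
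$u\in k^n$ put $f_i^u=f_i(u_1x_1,\ldots,u_nx_n)$. By multilinearity,
$\det(f_1^u,\ldots,f_s^u)$ is the polynomial
\[
D(u)=\sum_{B_1,\ldots,B_s}\gamma_{1,B_1}\cdots\gamma_{s,B_s}\,
\det(x^{B_1},\ldots,x^{B_s})\,u^{B_1+\cdots+B_s}.
\]
Only terms with $x^{B_i}\le x^{A_i}$ for all $i$ occur. A term order is compatible with
products, so for these terms $\sum B_i=\sum A_i$ forces $B_i=A_i$ for all $i$. Hence
$u^{A_1+\cdots+A_s}$ has coefficient $1$ in $D$. Choose $u$ with
$u_1\cdots u_nD(u)\ne0$ and let $g$ send $x_j$ to $u_jx_j$. Then $gf_1,\ldots,gf_s$
span $S_m/W$.
\end{proof}

\begin{Theorem}
Let $k$ be infinite and $c=n-\dim S/I$. Then
\[
r(S/I)=r(S/\gin(I))=\min\{r\ge0\mid (x_1,\ldots,x_c)^{r+1}\subseteq\gin(I)\}.
\]
\end{Theorem}

\begin{proof}
Put $P=(x_{c+1},\ldots,x_n)$. The rings $S/I$ and $S/\gin(I)$ have the same Hilbert
function, hence the same dimension $d=n-c$. It suffices to prove, for each $m\ge1$, the
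equivalence of the conditions
\[
\text{(a) } r(S/I)<m,\qquad
\text{(b) } (x_1,\ldots,x_c)^m\subseteq\gin(I),\qquad
\text{(c) } r(S/\gin(I))<m.
\]

(a) $\Rightarrow$ (b). We have $I_m+Q_m=S_m$ for an ideal $Q$ generated by $d$
independent linear forms, and some change of coordinates takes $Q$ to $P$. So the
condition $(gI)_m+P_m=S_m$ holds for some $g\in\GL(n,k)$. It is a maximal rank
condition, hence open, and therefore it holds for some $g\in U$. For this $g$, every
monomial $x^A$ of degree $m$ in $x_1,\ldots,x_c$ satisfies $x^A+h\in gI$ with
$h\in P_m$. By (R), the initial term of $x^A+h$ is $x^A$. Thus
$x^A\in\In(gI)=\gin(I)$.

(b) $\Rightarrow$ (c). Condition (b) says that $\gin(I)_m+P_m=S_m$.

(c) $\Rightarrow$ (a). We have $\gin(I)_m+Q_m=S_m$ for an ideal $Q$ generated by $d$
independent linear forms. Take $g\in U$ and apply Lemma 2.1 to $gI$ with $W=Q_m$. We
get $g'\in\GL(n,k)$ with $(g'gI)_m+Q_m=S_m$. Hence $r(S/I)=r(S/g'gI)<m$.
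\end{proof}

\noindent{\em Remark.} The last step applies to any initial ideal for any term order,
so it also proves Vasconcelos' inequality $r(S/I)\le r(S/\In(I))$ of [C] and [T2].
Moreover, $d$ may be replaced throughout by any integer between $\dim S/I$ and $n$.
This gives the extension of Trung's theorem in [HT, Theorem 2.3].
\smallskip

In characteristic zero, condition (b) can be tested on the single monomial $x_c^m$
[HT, Corollary 1.4]. The following special case of [HT, Example 1.3], with equal
exponents, shows that this fails in general.
\smallskip

\noindent{\em Example.} Let $k$ have characteristic $p>0$ and let
$I=(x_1^p,x_2^p)\subset k[x_1,x_2]$. This ideal is fixed by $\GL(2,k)$, so $\gin(I)=I$
and $c=2$. Although $x_2^p\in I$, the top degree of $S/I$ is $r(S/I)=2p-2>p-1$.

\section*{References}

\noindent [AH] A.~Aramova and J.~Herzog, Almost regular sequences and Betti numbers,
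Amer. J. Math. 122 (2000), 689--719.\par
\noindent [BCP] D.~Bayer, H.~Charalambous and S.~Popescu, Extremal Betti numbers and
applications to monomial ideals, J. Algebra 221 (1999), 497--512.\par
\noindent [BS] D.~Bayer and M.~Stillman, A criterion for detecting $m$-regularity,
Invent. Math. 87 (1987), 1--11.\par
\noindent [BH] H.~Bresinsky and L.~T.~Hoa, On the reduction number of some graded
algebras, Proc. Amer. Math. Soc. 127 (1999), 1257--1263.\par
\noindent [C] A.~Conca, Reduction numbers and initial ideals, Proc. Amer. Math. Soc.
131 (2003), 1015--1020; arXiv:math/0210064.\par
\noindent [E] D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry,
Springer, 1995.\par
\noindent [HH] J.~Herzog and T.~Hibi, Monomial Ideals, Springer, 2011.\par
\noindent [HT] L.~T.~Hoa and N.~V.~Trung, Borel-fixed ideals and reduction number,
J. Algebra 270 (2003), 335--346; arXiv:math/0311300.\par
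\noindent [NR] D.~G.~Northcott and D.~Rees, Reductions of ideals in local rings,
Proc. Cambridge Philos. Soc. 50 (1954), 145--158.\par
\noindent [T1] N.~V.~Trung, Gr\"obner bases, local cohomology and reduction number,
Proc. Amer. Math. Soc. 129 (2001), 9--18; arXiv:math/0210079.\par
\noindent [T2] N.~V.~Trung, Constructive characterization of the reduction numbers,
Compositio Math. 137 (2003), 99--113; arXiv:math/0209375.\par
\smallskip
\noindent Statement numbers in [C], [HT], [T1] and [T2] refer to the arXiv versions.

\end{document}
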